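\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\conv}{\operatorname{conv}}

\title{Infinitely many geometric triangulations of two-bridge knots}
\author{Claude}
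\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futer, Hamilton and Hoffman conjectured that every cusped hyperbolic 3-manifold has infinitely many geometric ideal triangulations. We prove the conjecture for all hyperbolic two-bridge knots and links. The result is effective: if the link has crossing number $c$, then its complement has a geometric triangulation with exactly $n$ tetrahedra for every $n\geq (c-2)^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\HH^3/\Gamma$ be a cusped hyperbolic 3-manifold, which for us is always orientable and of finite volume. An ideal triangulation of $M$ is \emph{geometric} if it lifts to a face-to-face tiling of $\HH^3$ by ideal hyperbolic tetrahedra of positive volume.

Ge has recently shown that such a triangulation always exists~\cite{Ge}. Much less is known about how many there are. Futer, Hamilton and Hoffman conjectured that there are always infinitely many~\cite[Conjecture~1.1(2)]{FHH}, and proved this for a suitable finite cover of any $M$. Earlier, Dadd and Duan had found infinitely many for the complement of the figure-eight knot~\cite{DD}. We know of no other knot for which the conjecture has been established in the literature.

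In this paper, we settle the conjecture for two-bridge knots and links.

\begin{named}{Theorem~\ref{Thm:TwoBridge}}
Let $K$ be a hyperbolic two-bridge knot or link with crossing number $c$. For every $n\geq (c-2)^3$, the complement $S^3-K$ has a geometric triangulation $\calT_n$ with exactly $n$ tetrahedra. These can be chosen so that $\calT_{n+1}$ is obtained from $\calT_n$ by a 2--3 move.
\end{named}

Triangulations of different sizes are not even combinatorially isomorphic. They also lift to finite covers, so the conjecture holds for every finite cover of $S^3-K$.

The proof takes place in the cusp. A geometric triangulation cuts each horospherical torus into Euclidean triangles, one for each corner of each tetrahedron. We call these \emph{cusp triangles}. A \emph{straight annulus} is a union of cusp triangles that forms an embedded annulus, each of whose two boundary curves is a single edge. It is \emph{private} if no two of its triangles are corners of the same tetrahedron. We show that the canonical triangulation of a two-bridge link always has a private straight annulus. Theorem~\ref{Thm:TwoBridge} then follows from a more general statement.

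\begin{named}{Theorem~\ref{Thm:Criterion}}
Suppose that, for some choice of horocusps, the canonical decomposition of $M$ is a triangulation with $t$ tetrahedra, and that it has a private straight annulus with $m$ triangles. Then for every $n\geq t-m+(m/2+1)^3$, the manifold $M$ has a geometric triangulation $\calT_n$ with exactly $n$ tetrahedra. These can be chosen so that $\calT_{n+1}$ is obtained from $\calT_n$ by a 2--3 move.
\end{named}

We do not prove the conjecture in general. In particular, our methods say nothing about the sister of the figure-eight knot complement.

\subsection{More on infinite families}

The families of \cite{DD} and \cite{FHH} both start from two tetrahedra on which 2--3 moves can be performed indefinitely. The difficulty is to find such a pair inside a geometric triangulation. For the figure-eight knot it is present from the start. This should not be expected in general. Dadd and Duan show that geometric 2--3 moves produce only finitely many triangulations from the minimal triangulation of the sister manifold~\cite[Theorem~4.1]{DD}. Benway gives infinitely many punctured torus bundles whose canonical triangulation admits no geometric 2--3 or 3--2 move at all~\cite{Benway}.

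Futer, Hamilton and Hoffman obtain their pair from an observation of Gu\'eritaud and Schleimer~\cite{GS}. If one horocusp is made very small relative to the others then, under a genericity assumption, only one or two canonical cells meet it. This needs a second cusp, and so it is not available for a knot.

Our main point is that a private straight annulus can be treated as a cusp in its own right. We shrink the horoball over the annulus alone, and leave the rest of the triangulation untouched. The boundary of the annulus is geodesic, which keeps the change from spreading, and privacy keeps it from interfering with itself. The new cells are those of a regular subdivision, in the sense of discrete geometry~\cite{DRS}. They contain a pair of tetrahedra to which the moves of Dadd and Duan apply.

\subsection{Organisation}

Section~\ref{Sec:Annuli} fixes notation and extracts the convexity property that we need from the canonical decomposition. In Section~\ref{Sec:Retriangulate} we retriangulate the region above a straight annulus. In Section~\ref{Sec:Layering} we layer on further tetrahedra and prove Theorem~\ref{Thm:Criterion}. Section~\ref{Sec:TwoBridge} finds the annulus for two-bridge links and completes the proof of Theorem~\ref{Thm:TwoBridge}.

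\section{Straight annuli}\label{Sec:Annuli}

In this section we describe the tetrahedra that lie over a straight annulus, using a model of $\HH^3$ in which convex hulls are Euclidean.

\subsection{The paraboloid model}

Write $z=x+iy\in\CC$. Send the point of upper half-space at height $r$ above $z$ to the point $(z,u)\in\CC\times\RR$ with $u=|z|^2+r^2$. This identifies $\HH^3$ with the region $u>|z|^2$. Hemispheres and vertical planes are both sent to affine planes.

An ideal point $v\in\CC$ corresponds to $\hat v=(v,|v|^2)$, and $\infty$ corresponds to the direction $e=(0,1)$. The ideal polyhedron with a finite vertex set $C\subset\CC$ is $\conv\{\hat v: v\in C\}$. If $\infty$ is also a vertex, we add the ray $\RR_{\geq0}\,e$ to this set. We regard the points $\hat v$ as belonging to these polyhedra, which makes them closed. The parabolic $\tau\colon z\mapsto z+1$ acts by the affine map
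\[ \tau(z,u)=(z+1,\;u+2x+1). \]

Now let $\calT$ be a geometric triangulation of $M$ with a straight annulus $A$ made of $m$ triangles. An edge that is a loop in a Euclidean torus is a closed geodesic. So we may place the cusp at $\infty$ and arrange that $A$ lifts to a strip
\[ \widetilde A=\{z\in\CC: 0\leq y\leq b\}, \]
whose stabiliser in the cusp group is $\langle\tau\rangle$.

Let $V\subset\widetilde A$ be the set of vertices of the lifted triangles. We call an orbit $v+\ZZ\subset V$ a \emph{row}. Each boundary line of $\widetilde A$ contains exactly one row. Let $k$ be the number of rows. The annulus has $k$ vertices, $(3m+2)/2$ edges and Euler characteristic zero, so
\begin{equation}\label{Eqn:Rows}
k=m/2+1.
\end{equation}

For a triangle $\sigma$ of $\widetilde A$, let $\hat\sigma$ be the ideal triangle with the same vertices. Then $\Delta_\sigma=\hat\sigma+\RR_{\geq0}\,e$ is a tetrahedron of the lift of $\calT$. The triangles $\hat\sigma$ form the graph of a piecewise affine function $F$ on $\widetilde A$, which we call the \emph{floor}. Set
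\[ R=\bigcup_\sigma\Delta_\sigma=\{(z,u): z\in\widetilde A,\ u\geq F(z)\}. \]
The boundary of $R$ is made up of the \emph{floor triangles} $\hat\sigma$ and the \emph{wall triangles}. The latter are the triangles with vertices $\infty,v,v+1$, where $v$ lies in one of the two boundary rows.

\begin{definition}\label{Def:Admissible}
An \emph{admissible triangulation} of $R$ is a $\tau$-invariant, face-to-face decomposition of $R$ into ideal tetrahedra of positive volume, with finitely many orbits, in which every floor triangle and every wall triangle is a face. Its \emph{size} is the number of $\langle\tau\rangle$-orbits of tetrahedra.
\end{definition}

\begin{lemma}\label{Lem:Replace}
Suppose $\calT$ has $t$ tetrahedra and $A$ is private. Then an admissible triangulation $\calS$ of $R$ of size $n'$ gives a geometric triangulation of $M$ with $t-m+n'$ tetrahedra.
\end{lemma}

\begin{proof}
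Let $g\in\Gamma$, and suppose that the interiors of $R$ and $gR$ meet. Both are unions of lifted tetrahedra of $\calT$, so $g\Delta_\sigma=\Delta_{\sigma'}$ for some triangles $\sigma,\sigma'$ of $\widetilde A$. Thus $\sigma$ and $\sigma'$ project to corners of the same tetrahedron of $\calT$. Since $A$ is private, they project to the same triangle of $A$, and so $\sigma'=\tau^j\sigma$ for some $j$. Then $\tau^{-j}g$ preserves $\Delta_\sigma$. As $\Gamma$ is torsion-free, $g=\tau^j$.

Hence the regions $gR$, indexed by the cosets $g\langle\tau\rangle$, have disjoint interiors. Replace the tetrahedra in each $gR$ by those of $g\calS$. The triangles on the boundary of $gR$ do not change, so the result is again a $\Gamma$-invariant face-to-face tiling of $\HH^3$. We have removed $m$ orbits of tetrahedra and inserted $n'$.
\end{proof}

\subsection{Convex weights}

A \emph{weight} is a function $d\colon V\to\RR$ that is constant on each row. Given a weight, put
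\[ h(v)=|v|^2-d(v). \]
For each triangle $\sigma$ of $\widetilde A$, let $\ell_\sigma\colon\CC\to\RR$ be the real affine function that agrees with $h$ at the vertices of $\sigma$.

\begin{definition}
The weight $d$ is \emph{convex} if $\ell_\sigma(v)<h(v)$ for every triangle $\sigma$ of $\widetilde A$ and every $v\in V$ that is not a vertex of $\sigma$.
\end{definition}

We recall the canonical decomposition of Epstein and Penner~\cite{EP}. Identify Minkowski space with the set of triples $(z,u,w)\in\CC\times\RR\times\RR$, with quadratic form $|z|^2-uw$. A choice of horocusps assigns a null vector $n_p$ to each parabolic fixed point $p$, equivariantly under $\Gamma$. The canonical cells are the radial projections of the faces of the convex hull of these vectors. Consequently, for each 3-cell there is a linear functional that equals $1$ on $n_p$ when $p$ is a vertex of the cell, and is strictly greater than $1$ on every other $n_p$.

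\begin{lemma}\label{Lem:Convex}
If $\calT$ is the canonical decomposition of $M$ for some choice of horocusps, then $A$ has a convex weight.
\end{lemma}

\begin{proof}
Scale all the null vectors so that $n_\infty=(0,1,0)$. For $v\in V$, write $n_v=(v,|v|^2,1)/d(v)$ with $d(v)>0$. The linear action of $\tau$ takes $(v,|v|^2,1)$ to $(v+1,|v+1|^2,1)$, so $d$ is a weight.

Let $f$ be the functional belonging to $\Delta_\sigma$. Since $f(n_\infty)=1$, we have $f(z,u,1)=u-\ell(z)$ for some affine function $\ell$. The inequality $f(n_v)\geq1$ then reads $\ell(v)\leq |v|^2-d(v)$. Equality holds exactly at the vertices of $\sigma$. Therefore $\ell=\ell_\sigma$, and $d$ is convex.
\end{proof}

The next lemma singles out two rows. They will be the rows that carry our pair of tetrahedra.

\begin{lemma}\label{Lem:TwoRows}
Suppose $A$ has a convex weight. Then there are a convex weight $d$, vertices $a,a'\in V$ with $y(a)<y(a')$, and an affine function $\mu\colon\RR\to\RR$, such that
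\[ d(v)\leq\mu(y(v))\quad\text{for all }v\in V, \]
with equality exactly on the set $W=(a+\ZZ)\cup(a'+\ZZ)$.
\end{lemma}

\begin{proof}
First we show that convexity is an open condition on $d\in\RR^k$. Since $h(v+1)-h(v)$ is an affine function of $v$, the condition for $\sigma$ implies the condition for its translates. So only finitely many triangles need be considered.

Fix one of them. Away from the vertices of $\sigma$, the function $h-\ell_\sigma$ is positive on the discrete set $V$, and it grows quadratically. Hence it is at least $\kappa(1+|v|)$ there, for some $\kappa>0$. Changing $d$ by at most $\epsilon$ changes this function by at most $\kappa'\epsilon(1+|v|)$, where $\kappa'$ depends only on $\sigma$. This proves openness.

Associate to each row the point $(y(v),d(v))\in\RR^2$. After a small perturbation of $d$, these $k$ points are distinct, and no three lie on a non-vertical line. Indeed, each of the finitely many conditions is the non-vanishing of a non-zero linear function of $d$. The first coordinates of the points include $0$ and $b$, so the upper boundary of their convex hull contains a non-vertical edge. Let $\mu$ be the affine function whose graph contains that edge, and let $a,a'$ represent the rows at its two ends.
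\end{proof}

\section{Retriangulating above an annulus}\label{Sec:Retriangulate}

Throughout this section, $d$, $a$, $a'$, $\mu$ and $W$ are as in Lemma~\ref{Lem:TwoRows}. We cut $R$ into new ideal polyhedra, depending on a parameter $s_1\in(0,1)$. Increasing $s_1$ plays the role of shrinking the horoball at $\infty$, although the proofs do not use this interpretation.

\subsection{A polyhedral decomposition}

\begin{construction}\label{Constr:Cells}
A \emph{support function} is an affine function $\varphi(z,u)=\ell(z)+su$ on $\CC\times\RR$ such that
\[ 0\leq s\leq s_1 \quad\text{and}\quad \varphi(\hat v)\leq h(v)\ \text{ for all } v\in V. \]
We call $s$ the \emph{slope} of $\varphi$. A vertex $v$ with $\varphi(\hat v)=h(v)$ is a \emph{contact vertex}. The \emph{cell} $P(\varphi)$ is the convex hull of the points $\hat v$ over all contact vertices $v$, with the ray $\RR_{\geq0}\,e$ added if $s=s_1$.
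\end{construction}

For example, because $d$ is convex, each $\ell_\sigma$ is a support function of slope $0$, and its cell is the floor triangle $\hat\sigma$.

We will use the following computation twice. Let $\varphi=\ell+su$ be any affine function with $s<1$. Along each row, the values of $y$ and $d$ are constant, and so
\begin{equation}\label{Eqn:Gap}
h(v)-\varphi(\hat v)=(1-s)\,(x(v)-x_0)^2+\text{a constant depending on the row}.
\end{equation}
Here $x_0$ is the coefficient of $x$ in $\ell$, divided by $2(1-s)$. In particular, $x_0$ is the same for all rows.

\begin{lemma}\label{Lem:Cells}
The cells have the following properties.
\begin{enumerate}
\item The contact vertices of a support function have $x$-coordinates in an interval of length $1$.
\item The collection of cells is $\tau$-invariant and locally finite, with finitely many orbits.
\item For any two support functions, $\varphi-\varphi'\geq0$ on $P(\varphi)$. The subset of $P(\varphi)$ where equality holds is $P(\varphi)\cap P(\varphi')$, and this is a face of both cells, possibly empty.
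\end{enumerate}
\end{lemma}

\begin{proof}
A contact vertex minimises the left side of \eqref{Eqn:Gap} over its row, so it satisfies $|x(v)-x_0|\leq1/2$. This proves (1).

If $\varphi$ is a support function, then so is $\varphi\circ\tau^{-1}+2x-1$. It has the same slope, and its cell is $\tau P(\varphi)$. The rest of (2) follows from (1), as there are finitely many rows.

For (3), let $s$ and $s'$ be the slopes. At a contact vertex $v$ of $\varphi$ we have $\varphi(\hat v)=h(v)\geq\varphi'(\hat v)$. If $P(\varphi)$ contains a ray, then the derivative of $\varphi-\varphi'$ along the ray is $s_1-s'\geq0$. So $\varphi-\varphi'\geq0$ on $P(\varphi)$. Equality holds on a face $Z$, which is the convex hull of the common contact vertices, with the ray added if $s=s'=s_1$.

This description of $Z$ is symmetric in $\varphi$ and $\varphi'$, so $Z$ is also a face of $P(\varphi')$. Finally, $\varphi-\varphi'\leq0$ on $P(\varphi')$, so the two cells meet only in $Z$.
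\end{proof}

\begin{lemma}\label{Lem:Union}
The union of the cells is $R$.
\end{lemma}

\begin{proof}
Let $p=(z,u)$ lie in a cell $P(\varphi)$ of slope $s$. Since $\widetilde A$ is convex, $z$ lies in some triangle $\sigma$ of $\widetilde A$. Put $q=(z,F(z))\in\hat\sigma$. By Lemma~\ref{Lem:Cells}(3),
\[ (\varphi-\ell_\sigma)(p)\ \geq\ 0\ \geq\ (\varphi-\ell_\sigma)(q). \]
The two outer terms differ by $s(u-F(z))$. If $s>0$, it follows that $u\geq F(z)$. If $s=0$, both terms vanish, and Lemma~\ref{Lem:Cells}(3) gives $p\in\hat\sigma$. Thus every cell lies in $R$, and every cell of slope $0$ lies in the floor.

Conversely, let $p=(z,u)\in R$. Choose $N>|x(z)|+3$, and let $V_N$ be the finite set of $v\in V$ with $|x(v)|\leq N$. Consider the linear programme of minimising
\[ \sum_{v\in V_N}\lambda_v\,h(v)+s_1r \]
over non-negative real numbers $\lambda_v$, $r$, $r'$ subject to
\[ \sum\lambda_v=1,\qquad \sum\lambda_v\,\hat v+(r-r')\,e=p. \]
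It is feasible, because $z$ is in the convex hull of $V_N$, and its objective is bounded below. Take an optimal solution.

By linear programming duality, there is an affine function $\varphi=\ell+su$, with $0\leq s\leq s_1$ and $\varphi(\hat v)\leq h(v)$ on $V_N$, that satisfies complementary slackness:
\[ \lambda_v>0\ \Rightarrow\ \varphi(\hat v)=h(v),\qquad r>0\ \Rightarrow\ s=s_1,\qquad r'>0\ \Rightarrow\ s=0. \]

We claim that $\varphi$ is a support function. Let $x_0$ be as in \eqref{Eqn:Gap}, and suppose that $x_0>N-1$. If $v\in V_N$ has $x(v)<N-2$, then $v+1\in V_N$, and the quantity \eqref{Eqn:Gap} is strictly smaller at $v+1$ than at $v$. It is therefore positive at $v$, and $\lambda_v=0$. This forces $x(z)\geq N-2$, a contradiction. In the same way, $x_0<-(N-1)$ is impossible. So $|x_0|\leq N-1$, and the minimum of \eqref{Eqn:Gap} over each row is attained in $V_N$. The claim follows.

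Complementary slackness now shows that $p+r'e\in P(\varphi)$. If $r'>0$, then $s=0$, so $p+r'e$ lies in the floor. This contradicts $u\geq F(z)$. Hence $r'=0$ and $p\in P(\varphi)$.
\end{proof}

\begin{lemma}\label{Lem:Decomposition}
The 3-dimensional cells form a $\tau$-invariant, face-to-face decomposition of $R$ into convex ideal polyhedra with finitely many vertices. Every floor triangle and every wall triangle is a face of one of them.
\end{lemma}

\begin{proof}
The region $R$ is the closure of its interior, and the cells are closed and locally finite. So Lemma~\ref{Lem:Union} implies that the 3-dimensional cells cover $R$. They meet face-to-face, and each has finitely many vertices, by Lemma~\ref{Lem:Cells}.

A floor triangle is itself a cell. A point in its relative interior lies in some 3-dimensional cell, which then has the whole triangle as a face, by Lemma~\ref{Lem:Cells}(3).

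A point in the relative interior of a wall triangle also lies in some 3-dimensional cell $P$. The plane of that wall supports $P$, so it meets $P$ in a face. The only vertices in this plane are $\infty$ and the points of a single row. By Lemma~\ref{Lem:Cells}(1), $P$ uses at most two points of that row, and if it uses two they are consecutive. So the face is the given wall triangle.
\end{proof}

\subsection{A narrow strip}

Let $S$ be the strip $\{y(a)\leq y\leq y(a')\}$. Replace $a'$ by a translate so that $\xi=x(a')-x(a)$ lies in $[0,1)$.

If $\xi>0$, tile $S$ by the translates of the two triangles $(a,a+1,a')$ and $(a+1,a',a'+1)$. If $\xi=0$, tile $S$ by the translates of the rectangle $(a,a+1,a'+1,a')$. In either case, the closed disc bounded by the circumcircle of a tile meets $W$ only in the vertices of that tile. To see this, note that the circle cuts a chord of length $1$ from one of the two lines, and a chord of length at most $1$ from the other. The second chord has length $1$ only for the rectangle.

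\begin{lemma}\label{Lem:Pyramids}
If $s_1$ is sufficiently close to $1$, then for each tile of $S$, the ideal pyramid with apex $\infty$ over the vertices of that tile is a cell.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $\mu(y(v))-d(v)\geq\delta$ for all $v\in V-W$. All tiles have the same circumradius $\rho$. Take $s_1$ so that $(1-s_1)\rho^2<\delta$.

Given a tile with circumcentre $z_0$, write $|z-z_0|^2-\rho^2=|z|^2-\nu(z)$, where $\nu$ is affine. Define
\[ \varphi(z,u)=(1-s_1)\,\nu(z)-\mu(y)+s_1u. \]
Then for $v\in V$,
\[ h(v)-\varphi(\hat v)=(1-s_1)\big(|v-z_0|^2-\rho^2\big)+\big(\mu(y(v))-d(v)\big). \]
For $v\notin W$, this is at least $\delta-(1-s_1)\rho^2>0$. For $v\in W$, the second term vanishes. The first term is then non-negative, and is zero exactly at the vertices of the tile. So $\varphi$ is a support function of slope $s_1$, and its cell is the required pyramid.
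\end{proof}

\begin{proposition}\label{Prop:Admissible}
The region $R$ has an admissible triangulation $\calS_0$ of size less than $k^3$, with the following property. There is a $\tau$-invariant triangulation of the strip $S$, with vertex set $W$ and two orbits of triangles, such that the ideal tetrahedron spanned by $\infty$ and any one of these triangles belongs to $\calS_0$.
\end{proposition}

\begin{proof}
Fix $s_1$ as in Lemma~\ref{Lem:Pyramids}. Order $V\cup\{\infty\}$ by putting $\infty$ first and ordering $V$ lexicographically by $(x,y)$. This total order is preserved by $\tau$.

We subdivide the polyhedra of Lemma~\ref{Lem:Decomposition} by coning, as in~\cite{LST}. First, cone each 2-dimensional face from its least vertex. Then cone each polyhedron from its least vertex, over the triangles in the faces that do not contain that vertex. On a face that does contain it, that vertex is also the least vertex of the face, so the two steps are compatible. The subdivision of a face depends only on the face, so the result is face-to-face.

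All tetrahedra have positive volume, because the polyhedra are convex. Triangular faces are not subdivided. Hence we obtain an admissible triangulation $\calS_0$. Each pyramid of Lemma~\ref{Lem:Pyramids} is coned from $\infty$ over one or two triangles, which gives the stated triangulation of $S$.

It remains to bound the size. Translate a triangle of $\calS_0$ so that its least finite vertex $v$ is one of $k$ fixed representatives of the rows. By Lemma~\ref{Lem:Cells}(1), its other two vertices are chosen from $\infty$, $v+1$, and at most two points in each of the other rows. That is at most $2k$ candidates, so there are at most $k\binom{2k}{2}$ orbits of triangles. Each tetrahedron has four faces, and each triangle lies in at most two tetrahedra. The size is therefore at most $\frac{k}{2}\binom{2k}{2}<k^3$.
\end{proof}

\section{Layering}\label{Sec:Layering}

We now apply 2--3 moves to the two orbits of tetrahedra above $S$. For the figure-eight knot, this sequence of moves is due to Dadd and Duan~\cite{DD}. Its analogue over a torus appears in~\cite{FHH}. We give the short argument in our setting.

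\begin{lemma}\label{Lem:Layering}
There are admissible triangulations $\calS_1,\calS_2,\dots$ of $R$ such that each $\calS_{j+1}$, for $j\geq0$, is obtained from $\calS_j$ by one $\tau$-orbit of 2--3 moves. In particular, the size of $\calS_{j+1}$ is one more than that of $\calS_j$.
\end{lemma}

\begin{proof}
The triangulation of $S$ in Proposition~\ref{Prop:Admissible} has two orbits of edges crossing from the lower row to the upper row. Their horizontal components differ by $1$, so at least one is non-zero. After reflecting the picture in the imaginary axis if necessary, we may assume that the larger one is positive. Then there are points $p$ in the lower row and $q$ in the upper row, with $x(q)>x(p)$, such that the triangles of $S$ are the translates of
\[ (p,\ p+1,\ q)\quad\text{and}\quad(p+1,\ q,\ q+1). \]

These two triangles form a parallelogram, whose translates tile $S$. Since $x(q)>x(p)$, the diagonal from $p+1$ to $q$ is strictly shorter than the diagonal from $p$ to $q+1$.

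Let $z_0$ be the centre of the parallelogram. In the paraboloid model, the geodesic joining the ends of a diagonal of length $L$ passes over $z_0$ at height $u=|z_0|^2+L^2/4$. So the geodesic from $p$ to $q+1$ passes strictly above the geodesic from $p+1$ to $q$. That is, it crosses the interior of the ideal triangle $(\infty,p+1,q)$.

This triangle is the common face of the tetrahedra $(\infty,p,p+1,q)$ and $(\infty,p+1,q,q+1)$. Their union is therefore a convex bipyramid, and it is also the union of the three tetrahedra of positive volume
\[ (p,\ p+1,\ q,\ q+1),\qquad(\infty,\ p,\ p+1,\ q+1),\qquad(\infty,\ p,\ q,\ q+1). \]
The translates of the bipyramid have disjoint interiors, so we may make this replacement in all of them at once. Their boundaries do not change, and we obtain an admissible triangulation $\calS_1$.

The tetrahedra of $\calS_1$ with vertex $\infty$ above $S$ lie over the translates of $(p,p+1,q+1)$ and $(p+1,q+1,q+2)$. This is the configuration we started with, except that $q$ is replaced by $q+1$. Since $x(q+1)>x(p)$, the step can be repeated indefinitely.
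\end{proof}

We can now prove the general criterion from the introduction.

\begin{theorem}\label{Thm:Criterion}
Suppose that, for some choice of horocusps, the canonical decomposition of $M$ is a triangulation with $t$ tetrahedra, and that it has a private straight annulus with $m$ triangles. Then for every $n\geq t-m+(m/2+1)^3$, the manifold $M$ has a geometric triangulation $\calT_n$ with exactly $n$ tetrahedra. These can be chosen so that $\calT_{n+1}$ is obtained from $\calT_n$ by a 2--3 move.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Convex}, the annulus has a convex weight, so Lemma~\ref{Lem:TwoRows} and Section~\ref{Sec:Retriangulate} apply. Proposition~\ref{Prop:Admissible} and equation~\eqref{Eqn:Rows} give an admissible triangulation of size $n_0<(m/2+1)^3$. Lemma~\ref{Lem:Layering} gives one of each size $n_0+j$, for $j\geq0$. By Lemma~\ref{Lem:Replace}, these determine geometric triangulations of $M$ with $t-m+n_0+j$ tetrahedra.

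The two tetrahedra involved in each move lie in different $\langle\tau\rangle$-orbits in $R$. By the proof of Lemma~\ref{Lem:Replace}, they are distinct in $M$. So each step descends to a single 2--3 move.
\end{proof}

\section{Two-bridge links}\label{Sec:TwoBridge}

In this section we find a private straight annulus in the canonical triangulation of every hyperbolic two-bridge link. The word link will include knots.

\subsection{Review of the Sakuma--Weeks triangulation}

Let $K$ be a hyperbolic two-bridge link with crossing number $c$. Then $c\geq4$. Sakuma and Weeks constructed an ideal triangulation $\calT_K$ of $S^3-K$~\cite{SW}. A detailed account is given in Futer's appendix to~\cite{GF}. We need only the following features.

Label the punctures of a four-punctured sphere by $1,2,3,4$. A path in the Farey graph, determined by $K$, gives a sequence $\Sigma_1,\dots,\Sigma_{c-2}$ of ideal triangulations of this sphere. Each has the combinatorics of the boundary of a tetrahedron. Thus it has one edge $ij$ for each pair of punctures, and one face $ijl$ for each triple.

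\begin{enumerate}
\item[(i)] The triangulation $\Sigma_{r+1}$ is obtained from $\Sigma_r$ by diagonal exchanges in a pair of opposite edges. These exchanges are realised by a layer of two tetrahedra. Together the two tetrahedra have the four faces of $\Sigma_r$ on one side, and the four faces of $\Sigma_{r+1}$ on the other.
\item[(ii)] The $c-3$ layers are stacked in order, by gluings that preserve the labels of the punctures.
\item[(iii)] Each of the two outer surfaces $\Sigma_1$ and $\Sigma_{c-2}$ is folded along a pair of opposite edges. If these edges are $ij$ and $lo$, then the face $ijl$ is glued to $ijo$, fixing $i$ and $j$. The face $ilo$ is glued to $jlo$, fixing $l$ and $o$.
\end{enumerate}

The triangulation $\calT_K$ thus has $2(c-3)$ tetrahedra. Futer proved that it is geometric~\cite[Appendix]{GF}. Sakuma and Weeks had conjectured that it is canonical, and this was proved by Gu\'eritaud~\cite{Gueritaud}; see also Akiyoshi, Sakuma, Wada and Yamashita~\cite{ASWY}.

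\begin{theorem}[Gu\'eritaud]\label{Thm:Canonical}
For every hyperbolic two-bridge link $K$, the triangulation $\calT_K$ is the canonical decomposition of $S^3-K$ with respect to horocusps of equal volume.
\end{theorem}

\subsection{Finding the annulus}

Every ideal vertex of every tetrahedron of $\calT_K$ carries the label of a puncture. Let $E$ be the union of the cusp triangles with label $1$. An edge of the cusp triangulation is a \emph{frontier edge} if exactly one of its two sides lies in $E$.

\begin{lemma}\label{Lem:Frontier}
The set $E$ contains exactly one corner of each tetrahedron, and it has exactly two frontier edges.
\end{lemma}

\begin{proof}
The tetrahedron that performs the diagonal exchange in an edge $ij$ is attached along the faces $ijl$ and $ijo$. Its four vertices therefore have four different labels. This proves the first statement.

The sides of the triangles of $E$ correspond to the corners labelled $1$ in faces of tetrahedra. By (ii), the gluings between layers match such sides with each other, and so create no frontier edges.

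Consider $\Sigma_1$, and name the other punctures $j,l,o$ so that the folds are along $1j$ and $lo$. The three faces with a corner labelled $1$ are $1jl$, $1jo$ and $1lo$. By (iii), the corners labelled $1$ in the first two are glued to each other. The corner labelled $1$ in the third is glued to the corner labelled $j$ in $jlo$. So $\Sigma_1$ contributes exactly one frontier edge.

The same holds for $\Sigma_{c-2}$. The two frontier edges are different, because a frontier edge has only one side in $E$, and these two sides lie in different faces.
\end{proof}

\begin{proposition}\label{Prop:Annulus}
The triangulation $\calT_K$ has a private straight annulus with $2(c-3)$ triangles.
\end{proposition}

\begin{proof}
Let $e_1$ and $e_2$ be the frontier edges, and let $T$ be the cusp torus containing $e_1$. The frontier edges in $T$ form the boundary of $E\cap T$ with $\ZZ/2$ coefficients. They therefore form a cycle that is zero in $H_1(T;\ZZ/2)$.

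An edge that is a loop is a simple closed geodesic, so it is non-zero in $H_1(T;\ZZ/2)$. Hence $e_1$ cannot be the whole cycle, and $e_2$ also lies in $T$. Either both edges are loops, or they join the same two distinct vertices.

In the second case, $e_1\cup e_2$ is a simple closed curve that is null-homologous mod $2$, so it bounds a disc in $T$. It then lifts to two distinct straight segments in the plane with the same endpoints, which is impossible.

So $e_1$ and $e_2$ are simple closed geodesics in the same class mod $2$. They can meet only at a vertex. If they did, they would cross transversely exactly once, and their classes mod $2$ would differ. Thus they are disjoint, and they cut $T$ into two annuli. Each of $e_1$ and $e_2$ has $E$ on exactly one side, and there are no other frontier edges. It follows that $E\cap T$ is one of the two annuli, and so it is a straight annulus.

If there is a second cusp torus, it has no frontier edges, so it lies in $E$ or is disjoint from $E$. It cannot lie in $E$. Indeed, the four corners of each tetrahedron have different labels, and in (iii) each label is glued to a different label, so every cusp torus contains triangles of at least two labels. In more detail, the triangles with a given label form a connected set, since within each layer they form a ring around that puncture and consecutive rings are glued along $\Sigma_r$. Hence $E$ is connected, and $E=E\cap T$.

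By Lemma~\ref{Lem:Frontier}, the annulus $E$ is private, and it has one triangle for each of the $2(c-3)$ tetrahedra.
\end{proof}

\begin{theorem}\label{Thm:TwoBridge}
Let $K$ be a hyperbolic two-bridge knot or link with crossing number $c$. For every $n\geq (c-2)^3$, the complement $S^3-K$ has a geometric triangulation $\calT_n$ with exactly $n$ tetrahedra. These can be chosen so that $\calT_{n+1}$ is obtained from $\calT_n$ by a 2--3 move.
\end{theorem}

\begin{proof}
By Theorem~\ref{Thm:Canonical}, the canonical decomposition of $S^3-K$ is a triangulation with $t=2(c-3)$ tetrahedra. By Proposition~\ref{Prop:Annulus}, it has a private straight annulus with $m=t$ triangles. Since $t-m+(m/2+1)^3=(c-2)^3$, the result follows from Theorem~\ref{Thm:Criterion}.
\end{proof}

\begin{remark}
For the figure-eight knot, $c=4$ and the annulus has only its two boundary rows. Section~\ref{Sec:Retriangulate} then changes nothing, and Lemma~\ref{Lem:Layering} recovers the construction of Dadd and Duan. For $c>4$ the annulus has $c-4$ interior vertices, and Section~\ref{Sec:Retriangulate} is what clears a strip between two rows.
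\end{remark}

\end{document}
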